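\documentclass[10pt,oneside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {3.5ex \@plus 1ex \@minus .2ex}{-1em}{\normalfont\bfseries}}
\makeatother

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\jet}{\mathbf j}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tg}[1]{#1^{TQ}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

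\begin{document}

\title{\Large\bf Moving energies and the converse of the Noether theorem\\
in nonholonomic mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{abstract}
In nonholonomic systems with linear or affine constraints, symmetry
produces first integrals through gauge momenta and moving energies. We
prove that, generically, every first integral that can be written in
closed form arises in this way. Fix a Lagrangian, a bracket-generating
constraint, and a free and proper group action that leaves at least two
degrees of freedom across the orbits, and add a generic invariant
potential. Then every first integral, even a local one, whose dependence
on the velocities is differentially algebraic (polynomial, rational,
algebraic, elementary, and so on) is a function of the configuration, of
the gauge momenta and of a horizontal moving energy, and it persists for
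all invariant potentials. Without symmetry, a generic system with
nonhomogeneous constraints has no such first integral. A similar result
holds when the Lagrangian is fixed and the affine term of the constraint
is generic. The proofs rest on a finiteness property of all systems with
bracket-generating constraints, which implies that their polynomial first
integrals of bounded degree form a finite-dimensional space. We also
exhibit a system that has a conserved moving energy but no horizontal
one, answering a question of Fass\`o, Garc\'ia-Naranjo and Sansonetto.
\end{abstract}
}

\section{Introduction}

\subsection{First integrals and symmetry.}
The reaction forces of a nonholonomic constraint spoil the usual
correspondence between symmetries and conservation laws. What survives of
it consists mainly of two mechanisms. The first is that of the {\it
horizontal gauge momenta}, the momenta of vector fields that are tangent
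both to the constraint distribution and to the orbits of the symmetry
group \cite{BGM,FGS2008,BS}. The second concerns constraints that are
affine in the velocities, such as those of a body rolling on a moving
surface. There the energy usually varies, but subtracting from it the
momentum of a suitable infinitesimal symmetry gives a conserved function,
called a {\it moving energy} \cite{FS2016,FGNS} or a Jacobi integral
\cite{BMB}. Extensions and further examples are given in \cite{Jov,CVGN}.

Much less is known in the opposite direction, that is, about whether the
first integrals of a nonholonomic system must come from symmetry. The
closest results concern linear constraints and the {\it weakly Noetherian}
functions, which are those conserved for all invariant potentials. Their
number is bounded in \cite{FGS2009}, and it is proved in \cite{FGS2012}
that those linear in the velocities are horizontal gauge momenta. These
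results say nothing about first integrals that change with the potential,
as the energy and the moving energies do. For affine constraints,
Fass\`o, Garc\'ia-Naranjo and Sansonetto \cite{FGNS} single out as the
central problem the determination of the conserved moving energies. They
solve it for generators that satisfy one of two side conditions, and they
leave open how far the mechanism extends in the absence of symmetry.

In the holonomic case, Kruglikov and Matveev \cite{KM} proved that the
geodesic flow of a generic metric has no local first integral, polynomial
or analytic in the momenta, other than the functions of the energy. They
reconstruct an integral from its values at finitely many points that are
joined to one another by geodesics. This is not possible in a nonholonomic
system, where the motions that leave a given point may sweep a set of
large codimension. For Riemannian metrics the finite-dimensionality of
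the space of Killing tensors is classical, and rational integrals are
studied in \cite{Kr}. We know of no general nonholonomic counterpart of
these facts.

\subsection{Aim of the paper.}
Our goal is a converse of the nonholonomic Noether theorem, valid for
linear and affine constraints and within each symmetry class.

Some restriction on the first integrals is unavoidable, because near any
state that is not an equilibrium there is a full set of smooth ones. We
only ask that their dependence on the velocities be {\it differentially
algebraic} (Definition~\ref{d:DA}). This allows all the formulas that are
used in practice, with coefficients that are arbitrary smooth functions of
the configuration. It includes, for instance, the first integral of the
Chaplygin sleigh that contains the arctangent of a ratio of velocities.

Our main result is Theorem~\ref{t:main}. For a generic invariant potential,
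every such first integral depends on the velocities only through the gauge
momenta and a horizontal moving energy, and the same formula gives a first
integral for every other invariant potential. In particular, the conserved
moving energies of a generic system all come from gauge symmetries
(Corollary~\ref{c:energy}), and without symmetry and with nonhomogeneous
constraints there is no differentially algebraic first integral at all
(Corollary~\ref{c:nosym}). The theorem also applies to holonomic systems,
and in this generality it seems to be new for them as well.

We next keep the Lagrangian fixed and vary the affine term of the
constraint. We show that, generically, the only differentially algebraic
first integrals are those inherited from the unconstrained system
(Theorem~\ref{t:drift}). This identifies the one geometric situation in
which a moving energy is conserved whatever the affine term. It also leads
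to a system of the kind asked for in Section~4.1 of \cite{FGNS}.

Both theorems rest on a fact that involves no genericity. If the
constraint is bracket-generating, a first integral that solves a given
differential equation along each velocity axis is determined by finitely
many numbers (Proposition~\ref{p:finite}). Hence the polynomial first
integrals of bounded degree of any such system form a finite-dimensional
space (Theorem~\ref{t:finite}).\footnote{The algebraic core of this fact,
Lemma~\ref{l:words}, is closely related to a theorem of Antonelli and Le
Donne \cite{ALD} on functions on Lie groups that are polynomial along a
generating set of directions. Our proof uses an argument from the theory
of integrable modules \cite[Chapter 3]{Kac}. Counting derivatives with
weights in order to close an overdetermined system is an idea due to
Morimoto; see \cite{Neu}.} We then perturb the system in many small
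regions along one orbit, and find more independent conditions than there
are numbers available. The idea of opposing local perturbations to a
finite number of unknowns comes from \cite{KM}.

\subsection{Outline of the paper.}
Section~\ref{s:setting} fixes the notation and introduces the classes of
first integrals that we consider. Section~\ref{s:finite} establishes the
finiteness property. Sections~\ref{s:main} and~\ref{s:drift} treat generic
potentials and generic affine terms. Section~\ref{s:examples} contains two
examples, and the Appendix the proof of the algebraic lemma.

All objects are smooth unless otherwise stated. Spaces of smooth functions
and vector fields carry the topology of uniform convergence of all
derivatives on compact sets, which makes them separable Fr\'echet spaces.
A set is {\it residual} if its complement is contained in a countable
union of nowhere dense sets. We write $\G(\cE)$ for the set of sections of
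a linear or affine distribution $\cE$.

\section{Nonholonomic systems and their first integrals}\label{s:setting}

\subsection{The setting.}
Let $Q$ be a connected $n$-dimensional manifold. Let $L:TQ\to\R$ be the sum
of a positive definite kinetic energy $T$, of a term linear in the
velocities and of a function of the configuration. The constraint is an
affine distribution $\cM=Z+\cD$, where $Z$ is a vector field and $\cD$ is a
distribution of rank $r\ge2$. The case $\cD=TQ$ is allowed. The fibers of
$\cM$ make up the phase space $M\subset TQ$, and $(L,Q,\cM)$ denotes the
system that d'Alembert's principle defines on $M$.

\begin{Definition}
$\cM$ is {\rm bracket-generating} if its sections and their iterated Lie
brackets span $T_qQ$ at each $q\in Q$.
\end{Definition}

The sections of $\cD$ are differences of sections of $\cM$. Therefore $\cM$
is bracket-generating whenever $\cD$ is, that is, whenever the linear
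constraint is completely nonholonomic.

Let $p=\partial L/\partial\dot q$, let $H:T^*Q\to\R$ be the Hamiltonian of
$L$, and let $\rho:T^*Q\to\cD^*$ be the restriction map. Since $T$ is
positive definite, the map that sends $v\in\cM_q$ to $\mu=\rho(p)\in\cD_q^*$
is an affine isomorphism, and it does not involve the potential. We use it
to identify $M$ with $\cD^*$, and we write $v$ for the velocity of a state
$z\in\cD^*$. A local frame $D_1,\dots,D_r$ of $\cD$ gives fiber coordinates
$\mu_a=\pair p{D_a}$. The {\it fiber derivative} of a function $F$ on an
open subset of $\cD^*$ is
$$
  \partial F=\sum_a\frac{\partial F}{\partial\mu_a}\,D_a\ \in\ \cD_q\,.
$$

The equations of motion are $\dot q=\partial H/\partial p$ and
$\dot p=-\partial H/\partial q+R$, where the reaction force $R$ annihilates
$\cD$. Since $\pair R{\partial F}=0$, the vector field $X$ of the system is
given by
\begin{equation}\label{e:X}
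  X(F)=\{F\circ\rho,H\}\,,
\end{equation}
with the right side evaluated at the momentum $p$ of the state. In
particular, the vector field $X_V$ of the system $(L-V,Q,\cM)$, with an
additional potential $V$, satisfies
\begin{equation}\label{e:XV}
  X_V(F)=X(F)-\pair{dV}{\partial F}\,.
\end{equation}

Throughout, we set
$$
  \xi_0=X\,,\qquad \xi_a=\partial/\partial\mu_a\quad(a=1,\dots,r)\,.
$$

\begin{Lemma}\label{l:horm}
If the brackets of length at most $\ell$ of sections of $\cM$ span $TQ$ over
the domain of the frame, then the brackets of length at most $\sigma=2\ell$
of $\xi_0,\dots,\xi_r$ span $T\cD^*$ over that domain.
\end{Lemma}

\begin{proof}
Let $\cE_j$ be the module over the smooth functions generated by the
brackets of length at most $j$ of $\xi_0,\dots,\xi_r$. Then
$[\cE_i,\cE_j]\subset\cE_{i+j}$, and $\cE_1$ contains all vector fields
tangent to the fibers. The velocity $v(q,\mu)$ is affine in $\mu$, and its
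derivatives $\partial v/\partial\mu_a$ form a frame of $\cD$. Now
$[\xi_a,X]$ projects onto $\partial v/\partial\mu_a$, and
$X-\sum_a\mu_a[\xi_a,X]$ projects onto the section $v(q,0)$ of $\cM$. So
every section of $\cM$ is the projection of an element of $\cE_2$, and every
bracket of at most $\ell$ of them is the projection of an element of
$\cE_{2\ell}$.
\end{proof}

Note that $\sigma$ does not depend on $L$. If $\cD$ is bracket-generating,
it can be chosen independently of $Z$ as well.

\subsection{Momenta and moving energies.}
Let $E_L=\pair pv-L$ be the energy. A vector field $Y$ on $Q$, with tangent
lift $\tg Y$, has the {\it momentum} $J_Y=\pair pY$ and generates the {\it
moving energy} $E_{L,Y}=E_L-J_Y$. We always regard these as functions on
$M$. Following \cite{FGNS}, a moving energy is {\it horizontal} if it has a
generator in $\G(\cM)$. Along the motions $\dot E_L=\pair Rv$ and
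$\dot J_Y=\tg Y(L)+\pair RY$. Along a fiber, $dE_L=\pair{dp}v$. Hence
\begin{equation}\label{e:JE}
\begin{aligned}
  X(J_Y)&=\tg Y(L)\,,&\quad \partial J_Y&=Y &\quad&\text{if }Y\in\G(\cD)\,,\\
  X(E_{L,Y})&=-\tg Y(L)\,,& \partial E_{L,Y}&=v-Y &&\text{if }Y\in\G(\cM)\,.
\end{aligned}
\end{equation}

\begin{Definition}
An {\rm energy integral} is a first integral on $M$ that differs from $E_L$
by a function affine in the velocities.
\end{Definition}

Every conserved moving energy is an energy integral. The affine functions
on $\cD^*$ are the sums of the momentum of a section of $\cD$ and of a
function on $Q$. So, by \eqref{e:JE}, the energy integrals are the functions
\begin{equation}\label{e:EI}
  E_{L,Y}+U\,,\qquad\text{where } Y\in\G(\cM),\ U\in C^\infty(Q),\
  \tg Y(L)=\pair{dU}v\ \text{ on }M\,.
\end{equation}

\subsection{Differentially algebraic functions.}

\begin{Definition}\label{d:DA}
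A function $F$ on an open subset of $M$ is {\rm differentially algebraic}
(in the velocities) if the following holds at every state $z$ of an open
dense subset of its domain. For each vector $w$ tangent to the fiber at
$z$, the function $y(t)=F(z+tw)$ satisfies near $t=0$ an equation
$\Pi(y,y',\dots,y^{(j)})=0$, where $\Pi$ is a nonzero real polynomial that
may depend on $z$ and $w$.
\end{Definition}

The analytic functions of one variable that satisfy such an equation are
closed under algebraic operations, composition, inversion and integration;
see \cite{Rub}. Thus the definition covers the polynomial, rational,
algebraic and elementary functions of the velocities, and those built from
them with elliptic or hypergeometric functions. It puts no restriction on
the dependence on $q$.

\begin{Lemma}\label{l:DA}
Let $F$ be differentially algebraic, and fix a local frame of $\cD$. Every
nonempty open set on which $F$ and the frame are defined contains a
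nonempty open set on which
\begin{equation}\label{e:ODE}
  \xi_a^kF=\Phi_a\big(F,\xi_aF,\dots,\xi_a^{k-1}F\big)\,,\qquad a=1,\dots,r\,.
\end{equation}
Here $k\ge1$, and each $\Phi_a$ is a quotient of polynomials with integer
coefficients whose denominator does not vanish at the arguments shown.
\end{Lemma}

\begin{proof}
If $y$ satisfies the equation $\Pi=0$, the monomials of $\Pi$ evaluated on
$y$ are linearly dependent, so their Wronskian vanishes. This Wronskian is
a polynomial in $y,y',\dots$ with integer coefficients. It is not the zero
polynomial, because distinct monomials are linearly independent over the
constants of the differential field $\mathbb Q(y,y',\dots)$. So we may take
$\Pi$ with integer coefficients.

Fix $a$. There are countably many such $\Pi$, and the set where
$\Pi(F,\xi_aF,\dots)=0$ is closed. By Baire's theorem, some $\Pi$ vanishes
on a nonempty open subset of the given open set. Choose one of least degree
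with this property, and let $y^{(j)}$ be the highest derivative that it
contains. By minimality, $\partial\Pi/\partial y^{(j)}$ is nonzero on a
smaller nonempty open set. Applying $\xi_a$ to $\Pi=0$ gives there the
$a$-th equation \eqref{e:ODE} with $k=j+1$, and further differentiation
gives it for any larger $k$. Repeat this for each $a$ in turn.
\end{proof}

\section{A finiteness property of first integrals}\label{s:finite}

\subsection{The closed system.}
A {\it word} $w$ of length $|w|$ is a product $\xi_{i_1}\cdots\xi_{i_{|w|}}$
of the fields $\xi_0,\dots,\xi_r$, regarded as a differential operator. The
empty word is the identity. Given $N$, we write
$$
  \jet F=(wF)_{|w|<N}\in\R^\nu\,,
$$
where $\nu$ is the number of words of length less than $N$.

\begin{Proposition}\label{p:finite}
Assume that the brackets of length at most $\sigma$ of $\xi_0,\dots,\xi_r$
span the tangent space at each point of an open set $\cO\subset\cD^*$. There
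is an integer $N\ge k$, which depends only on $r$, $\sigma$ and $k$, such that
every solution $F\in C^{N+\sigma}(\cO)$ of $X(F)=0$ and \eqref{e:ODE}
satisfies
\begin{equation}\label{e:closed}
  d(\jet F)=\Omega(z,\jet F)\,.
\end{equation}
Here $\Omega(z,y):T_z\cO\to\R^\nu$ is a linear map that does not depend on
$F$, and is smooth in $(z,y)$ wherever the denominators of the $\Phi_a$ do
not vanish. If all $\Phi_a$ are zero, $\Omega$ is linear in $y$.
\end{Proposition}

The proof is given in the next subsection. We first note a consequence.

\begin{Theorem}\label{t:finite}
Let $\cM$ be bracket-generating. For each $d$, the first integrals of
$(L,Q,\cM)$ that are polynomials of degree at most $d$ in the velocities
form a finite-dimensional space. Each of them is determined by its
derivatives up to a finite order at any one state. In particular, the
energy integrals, if there are any, form a finite-dimensional affine space.
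\end{Theorem}

\begin{proof}
Cover $Q$ by connected open sets to which Lemma~\ref{l:horm} applies. Over
each of them these first integrals satisfy \eqref{e:ODE} with $k=d+1$ and
$\Phi_a=0$. Along any curve, \eqref{e:closed} is then a linear ordinary
differential equation for $\jet F$. So if $\jet F$ vanishes at one state,
$F$ vanishes over that open set, and hence everywhere because $Q$ is
connected.
\end{proof}

\noindent{\it Remarks.} i. The hypothesis is needed. If the sections of
$\cM$ and their brackets fail to span $TQ$ on an open set, they span a
proper integrable distribution on a smaller one, and all local functions
constant on its leaves are first integrals.

ii. The dimension can be far larger than for holonomic systems. On
$\R^r\times\Lambda^2\R^r\ni(x,\omega)$ take
$L=\frac12|\dot x|^2+\frac12|\dot\omega-x\wedge\dot x|^2$ and the constraint
$\dot\omega=x\wedge\dot x$. By \eqref{e:JE}, $\ddot x=0$. Therefore the
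components of $\dot x\wedge\omega^j$ and of $\dot x\wedge x\wedge\omega^j$,
for $j\ge0$, are conserved. These are $2^r-1$ linearly independent first
integrals linear in the velocities, while $n=r(r+1)/2$. A Riemannian metric
has at most $n(n+1)/2$. The same exterior powers appear in \cite{LMR}.

\subsection{Proof of Proposition \ref{p:finite}.}
We use the following fact, which is proved in the Appendix.

\begin{Lemma}\label{l:words}
Given $r,\sigma,k\ge1$, there is an $N\ge k$ with the following property. In
the free associative algebra on $x_0,\dots,x_r$, every word of length $N$ is
a linear combination of elements of degree $N$ of the forms
$$
  w\,x_0\,,\qquad w\,x_a^k\quad(a=1,\dots,r)\,,\qquad w\,\beta\,w'\,,
$$
where $w,w'$ are words and $\beta$ is an iterated commutator of $\sigma+1$
generators.
\end{Lemma}

Substitute $\xi_i$ for $x_i$ and apply the three kinds of terms to $F$. Those
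of the first kind give zero. Those of the second kind give
$w\,\Phi_a(F,\dots,\xi_a^{k-1}F)$ with $|w|=N-k$, which by the chain rule is
a smooth function of $\jet F$.

For those of the third kind, let $\beta_1,\beta_2,\dots$ be the finitely
many brackets of length at most $\sigma$. Since they span the tangent
spaces, there are 1-forms $\theta_j$ on $\cO$ such that every vector field
$\xi$ equals $\sum_j\theta_j(\xi)\beta_j$. In particular
$\beta=\sum_j\theta_j(\beta)\beta_j$. By the Leibniz rule, $w\beta w'$ is
then a combination, with smooth coefficients, of words of length at most
$N-1$.

Thus every word of length $N$ applied to $F$ is a fixed smooth function of
$(z,\jet F)$. In other words, $\xi_i(\jet F)=A_i(z,\jet F)$ for
$i=0,\dots,r$. Repeated use of these equations and of the chain rule gives
$\beta_j(\jet F)=B_j(z,\jet F)$ with smooth $B_j$. So \eqref{e:closed} holds
with $\Omega=\sum_jB_j\,\theta_j$. If the $\Phi_a$ vanish, all these
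expressions are linear in $\jet F$. \qed

\section{Systems with a generic invariant potential}\label{s:main}

\subsection{The converse of the Noether theorem.}
Let a Lie group $G$ act freely and properly on $Q$, with quotient map
$\pi:Q\to S=Q/G$. The group may be trivial. We identify the invariant
potentials with the functions on $S$. Neither $L$ nor $\cM$ needs to be
invariant. We assume only that
\begin{equation}\label{e:T}
  \dim\pi_*\cD_q\ge2\qquad\text{for all }q\in Q\,.
\end{equation}
This holds, for instance, under the common hypothesis that $\cD$ is
transversal to the orbits, provided $\dim S\ge2$.

A {\it gauge} vector field is one that is tangent to the orbits. A function
is {\it weakly Noetherian} if it is a first integral of $(L-V,Q,\cM)$ for all
$V\in C^\infty(S)$. By \eqref{e:XV}, this means that $X(F)=0$ and
$\pi_*\partial F=0$.

We call a state {\it regular} if $\pi_*v\neq0$ and if the dimensions of
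$\pi_*\cD$ and of $\pi_*\cD+\R\,\pi_*Z$ are constant near its base point. The
regular states form an open dense subset of $M$. Near the base point of a
regular state, $\cS=\cD\cap\ker\pi_*$ has a frame $Y_1,\dots,Y_l$ (possibly
$l=0$), and we denote by
$$
  K=(J_{Y_1},\dots,J_{Y_l})
$$
the corresponding {\it gauge momenta}, which need not be conserved. Moreover,
near that point either $\cM$ contains no vector tangent to the orbits, or it
has a gauge section.

\begin{Theorem}\label{t:main}
Assume that $\cM$ is bracket-generating and that \eqref{e:T} holds. There is a
residual set $\cG\subset C^\infty(S)$ with the following property. Let
$V\in\cG$, and let $F$ be a differentially algebraic first integral of
$(L-V,Q,\cM)$, defined on an open subset of $M$. Then, near each regular
state of that subset:
\begin{itemize}
\item[i.] If $\cM$ contains no vector tangent to the orbits, then $F=f(q,K)$
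for some function $f$, and $F$ is weakly Noetherian.
\item[ii.] If $\cM$ has a gauge section $Y$, then
$$
  F=f(q,K,E_{L-V,Y})
$$
for some function $f$. For every $V'\in C^\infty(S)$, the function
$f(q,K,E_{L-V',Y})$ is a first integral of $(L-V',Q,\cM)$ wherever it is
defined. If in addition $\tg Y(L)=0$ on $M$, then $f(q,K,h)$ is weakly
Noetherian for each value of the constant $h$.
\end{itemize}
\end{Theorem}

In the next two corollaries the hypotheses and the set $\cG$ are those of the
theorem.

\begin{Corollary}\label{c:energy}
Let $V\in\cG$.
\begin{itemize}
\item[i.] The energy integrals of $(L-V,Q,\cM)$ are exactly the functions
$E_{L-V,Y}+U$, where $Y$ is a gauge section of $\cM$ and
$\tg Y(L)=\pair{dU}v$ on $M$.
\item[ii.] If there is an energy integral $I$, then every first integral on
$M$ that is polynomial in the velocities is a polynomial in $I$, whose
coefficients are weakly Noetherian and polynomial in the velocities.
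\end{itemize}
\end{Corollary}

The condition in item i.\ says that $Y$ is an admissible gauge symmetry of
the Lagrangian, up to a total derivative. It does not involve $V$. With
$U=0$, it gives the horizontal moving energies of \cite{FS2016,FGNS} that
come from the group action.

\begin{Corollary}\label{c:nosym}
Let $G$ be trivial, let $V\in\cG$, and let $F$ be a differentially algebraic
first integral of $(L-V,Q,\cM)$. If $Z(q)\notin\cD_q$ on a dense subset of
$Q$, then $F$ is locally constant. If the constraint is linear, then $F$ is
a function of the energy near each state with $v\ne0$.
\end{Corollary}

All of this follows from one pointwise identity.

\begin{Proposition}\label{p:key}
Under the hypotheses of Theorem~\ref{t:main}, there is a residual set
$\cG\subset C^\infty(S)$ such that, for $V\in\cG$, every differentially
algebraic first integral $F$ of $(L-V,Q,\cM)$ satisfies
\begin{equation}\label{e:key}
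  \pi_*\partial F=\lambda\,\pi_*v\,,\qquad X_V(\lambda)=0
\end{equation}
for some function $\lambda$, at all states of its domain where $\pi_*v\neq0$.
\end{Proposition}

We postpone its proof to subsection~\ref{ss:proofkey}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) Here $\pi_*v\notin\pi_*\cD$, while $\partial F\in\cD$. So $\lambda=0$ and
$\partial F\in\cS$. By \eqref{e:JE}, $\cS$ is spanned by the fiber derivatives
of the components of $K$. Hence $F=f(q,K)$, and $F$ is weakly Noetherian.

(ii) Let $E=E_{L-V,Y}$. By \eqref{e:JE}, $\pi_*\partial E=\pi_*v\neq0$. So
$(q,K,E)$ is part of a coordinate system, and
$\partial F-\lambda\,\partial E\in\cS$. It follows that $F=f(q,K,E)$ and
$\lambda=f_h(q,K,E)$, where $h$ denotes the last argument of $f$. Define
$$
  \phi(z,h)=f_q\cdot v+\sum_i f_{K_i}\,\tg Y_i(L)-f_h\,\tg Y(L)\,,
$$
with the derivatives of $f$ evaluated at $(q,K(z),h)$. The gauge fields $Y_i$
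and $Y$ annihilate all invariant potentials. Therefore \eqref{e:JE} gives
\begin{equation}\label{e:phi}
  X_{V'}\big(f(q,K,E_{L-V',Y})\big)=\phi\big(z,E_{L-V',Y}(z)\big)
  \qquad\text{for all }V'\in C^\infty(S)\,.
\end{equation}
In the same way, $X_V(\lambda)=\phi_h(z,E(z))$. So both $\phi$ and $\phi_h$
vanish where $h=E(z)$, for $z$ near the given state.

Now fix $(q,K,h)$. The states with these values of $q$ and $K$ form an affine
space of dimension $\dim\pi_*\cD\ge2$. On it $\phi$ is a polynomial of degree
at most two, and $E$ is a quadratic polynomial with positive definite
leading part. Since $\phi$ vanishes on a nonempty open piece of the
ellipsoid $E=h$, we have $\phi=c(q,K,h)\,(E-h)$. Then $\phi_h=-c$ on that
piece, so $c=0$ and $\phi$ vanishes identically. The second claim now follows
from \eqref{e:phi}. If $\tg Y(L)=0$ on $M$, then $\phi(z,h)$ is the derivative
of $f(q,K,h)$ along any $X_{V'}$, which gives the last claim.
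\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:energy}]
(i) Write an energy integral as in \eqref{e:EI}. Its fiber derivative is
$v-Y$, so \eqref{e:key} says that $\pi_*Y$ is a multiple of every nonzero
vector of $\pi_*\cM_q$. By \eqref{e:T}, this forces $\pi_*Y=0$. For gauge
fields $\tg Y(L-V)=\tg Y(L)$, and the claim follows from \eqref{e:EI}.

(ii) Let $F$ have degree $d$. By \eqref{e:T}, near any point of $Q$ two
components $v_1,v_2$ of $\pi_*v$ can be used as affine fiber coordinates. The
corresponding components $P_1,P_2$ of $\pi_*\partial F$ satisfy
$P_1v_2=P_2v_1$, so $v_1$ divides $P_1$. Hence $\lambda$ extends to a
polynomial first integral $\Lambda F$ on $M$, of degree at most $d-2$. The
map $\Lambda$ is a derivation of the algebra of polynomial first integrals.
Its kernel consists of the weakly Noetherian ones, and $\Lambda I=1$ by (i).
By induction on $d$ we may write $\Lambda F=\sum_jF_jI^j$ with
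$\Lambda F_j=0$. Then $F-\sum_jF_jI^{j+1}/(j+1)$ lies in the kernel of
$\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:nosym}]
There are no gauge momenta. A first integral that depends only on $q$ is
annihilated by the sections of $\cM$ and by their brackets, so it is locally
constant. In the first case, item i.\ of the theorem gives $dF=0$ on a dense
set. In the second case, apply item ii.\ with $Y=0$.
\end{proof}

\noindent{\it Remark.} These are statements about generic potentials, and
they do not decide the case of any particular one. They do not exclude
first integrals that fail to be differentially algebraic. Our proof also
does not cover quotients $S$ of dimension one.

\subsection{Proof of Proposition \ref{p:key}.}\label{ss:proofkey}
Fix a countable atlas of $\cD^*$ with coordinates $(s,s',\mu)$, where $s$ are
coordinates on $S$, $(s,s')$ are coordinates on $Q$, and $\mu$ comes from a
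frame of $\cD$. A {\it box} is a product of open intervals with rational
endpoints whose closure lies in one of these charts. For a box $\cO$, an
integer $k$ and functions $\Phi_a$ as in Lemma~\ref{l:DA}, let $\cZ$ be the set
of pairs
$$
  (V,F)\in C^\infty(S)\times C^\infty(\cO)
$$
that satisfy $X_V(F)=0$ and \eqref{e:ODE}, with nonvanishing denominators.
There are countably many sets $\cZ$.

Choose a Riemannian metric on $S$. Where $\pi_*v\neq0$, write
$\pi_*\partial F=\lambda\,\pi_*v+\zeta$ with $\zeta$ orthogonal to $\pi_*v$.
Call a pair in $\cZ$ {\it exceptional} if $\zeta\neq0$ or $X_V(\lambda)\neq0$
at some such state of $\cO$.

\begin{Lemma}\label{l:nowhere}
Every exceptional pair $(V_0,F_0)$ has a neighbourhood in $\cZ$ whose
projection to $C^\infty(S)$ is nowhere dense.
\end{Lemma}

This lemma implies the proposition. Indeed, $\cZ$ is separable and
metrizable, so its exceptional pairs are covered by countably many such
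neighbourhoods. Let $\cG$ be the complement of the union of all their
projections, over all the sets $\cZ$. Take $V\in\cG$ and a differentially
algebraic first integral $F$. By Lemma~\ref{l:DA}, every nonempty open subset
of the domain of $F$ contains a box on which $(V,F)$ belongs to some $\cZ$,
and this pair is not exceptional. So $\zeta$ and $X_V(\lambda)$ vanish on a
dense subset of $\{\pi_*v\neq0\}$, and by continuity on all of it.

\begin{proof}[Proof of Lemma~\ref{l:nowhere}]
Let $\sigma$, $N$ and $\nu$ be the numbers given for $\cO$ by
Lemma~\ref{l:horm} and Proposition~\ref{p:finite}. They do not depend on the
potential. Set $m=2\nu+1$.

\smallskip\noindent{\it Step 1: the perturbations.}
Take a short arc $z(t)$, $t_0\le t\le t_m$, of an orbit of $X_{V_0}$ in $\cO$,
such that its projection $s(t)$ to $S$ is an embedding and such that
$\zeta\neq0$ or $X_{V_0}(\lambda)\neq0$ at each of its points. Take a box
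$\cO'$ that contains the arc and has closure in $\cO$. Choose times
$t_0<t_1<\dots<t_m$ and coordinate balls $B_1,\dots,B_m$ in $S$, with $B_j$
centred at a point of $s((t_{j-1},t_j))$. We take the balls so small that
their closures are disjoint and lie in the projection of $\cO'$, and that
$s(t)\in\overline B_j$ only if $t_{j-1}<t<t_j$.

For each $j$ there is a function $W_j$ with compact support in $B_j$ such that
\begin{equation}\label{e:W}
  \int_{t_{j-1}}^{t_j}\pair{dW_j}{\partial F_0}\big(z(t)\big)\,dt\neq0\,.
\end{equation}
To see this, use coordinates $(x_1,x_2,\dots)$ near the centre of $B_j$ in
which $s(t)=(t,0,\dots,0)$, and let $a_1(t),a_2(t),\dots$ be the components of
$\pi_*\partial F_0$ along the arc. Let $\chi$ be any function with small
support. If $W_j=\chi(x_1)x_i$ near the arc, with $i\ge2$, the integral is
$\int\chi a_i\,dt$. If $W_j=\chi(x_1)$ near the arc, it is $\int\chi'a_1\,dt$.
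If all these integrals vanished, then on a subarc we would have $a_i=0$ for
$i\geq2$ and $a_1$ constant. This means $\zeta=0$ and $X_{V_0}(\lambda)=0$,
contrary to the choice of the arc.

\smallskip\noindent{\it Step 2: a closed set of potentials.}
Let $\cO^*$ be the set of states of $\cO'$ that do not lie over any
$\overline B_j$. It is open, and it is connected because $\dim S\ge2$. Let
$C\subset\cO^*$ be a compact neighbourhood of $\{z(t_0),\dots,z(t_m)\}$. Denote
by $z_j^V(t)$, $t_{j-1}\le t\le t_j$, the orbit of $X_V$ that starts at
$z(t_{j-1})$. By continuity there are $\eta,c>0$ such that, if $V$ is
$\eta$-close to $V_0$ in the $C^2$ norm over $\overline{\cO'}$ and $F$ is
$\eta$-close to $F_0$ in $C^k(\overline{\cO'})$, then:
\begin{itemize}
\item[(a)] the denominators in \eqref{e:ODE} are at least $c$ in absolute
value on $\overline{\cO'}$;
\item[(b)] $z_j^V$ stays in $\cO'$, does not pass over $\overline B_i$ for
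$i\neq j$, and ends in $C$;
\item[(c)] $\big|\int_{t_{j-1}}^{t_j}\pair{dW_j}{\partial F}(z_j^V(t))\,dt\big|\ge c$.
\end{itemize}
Let $\cK$ be the closure in $C^{N+\sigma}(\overline{\cO'})$ of the ball of
radius $\eta$ about $F_0$ in $C^{N+\sigma+1}(\overline{\cO'})$. It is compact by
the Arzel\`a--Ascoli theorem. Let $\cC$ be the set of potentials $V$, at
distance at most $\eta$ from $V_0$ in the above norm, for which some
$F\in\cK$ satisfies $X_V(F)=0$ and \eqref{e:ODE} on $\cO'$. Since $\cK$ is
compact, $\cC$ is closed. It contains the projection of a neighbourhood of
$(V_0,F_0)$ in $\cZ$. So it suffices to prove that $\cC$ has no interior point.

\smallskip\noindent{\it Step 3: counting parameters.}
Suppose that $V_1$ is an interior point of $\cC$. For all $\eps$ in a small
cube of $\R^m$, the potential $V_\eps=V_1+\sum_j\eps_jW_j$ belongs to $\cC$.
Choose a corresponding $F_\eps\in\cK$ for each $\eps$, and write $z_j^\eps$ for
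$z_j^{V_\eps}$.

The function $F_\eps$ is constant along $z_j^\eps$. By \eqref{e:XV} and (b), the
derivative of $F_{\eps'}$ along the same orbit is
\begin{equation}\label{e:cross}
  X_{V_\eps}(F_{\eps'})=-(\eps_j-\eps_j')\,\pair{dW_j}{\partial F_{\eps'}}\,.
\end{equation}
Both endpoints of $z_j^\eps$ lie in $C$. Integrating and using (c), we get
\begin{equation}\label{e:lower}
  c\,|\eps_j-\eps_j'|\le2\sup_C|F_\eps-F_{\eps'}|\,,\qquad j=1,\dots,m\,.
\end{equation}

On $\cO^*$ all the fields $X_{V_\eps}$ coincide with $X_{V_1}$. Form the vectors
$\jet F_\eps$ with $\xi_0=X_{V_1}$. By Proposition~\ref{p:finite} they all solve
the same system \eqref{e:closed} on $\cO^*$. Since $\cO^*$ is connected, the
points of $C$ can be joined to $z(t_0)$ by paths of bounded length inside a
compact subset of $\cO^*$. By (a) and the compactness of $\cK$, along these
paths $(z,\jet F_\eps(z))$ stays in a fixed compact subset of the domain of
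$\Omega$, on which $\Omega$ is Lipschitz. Gronwall's inequality gives
$$
  \sup_C|F_\eps-F_{\eps'}|\le\mathrm{const}\,|y_\eps-y_{\eps'}|\,,
  \qquad\text{where } y_\eps=\jet F_\eps(z(t_0))\in\R^\nu\,.
$$
Together with \eqref{e:lower}, and since the cube is bounded, this implies
\begin{equation}\label{e:holder}
  |\eps-\eps'|^2\le\mathrm{const}\,|y_\eps-y_{\eps'}|\,.
\end{equation}
(We record this weaker form because it is the one available in the next
section.) Thus $y_\eps\mapsto\eps$ is a well-defined H\"older map of exponent
$1/2$ from a subset of $\R^\nu$ onto a cube of $\R^m$. Such a map can at most
double the Hausdorff dimension, whereas $m=2\nu+1$. This is a contradiction.
\end{proof}

\section{Systems with a generic affine term}\label{s:drift}

\subsection{First integrals inherited from the unconstrained system.}
We now fix $L$ and $\cD$ and vary the vector field $Z$. For rolling bodies,
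this means changing the velocity that is prescribed at the point of contact.
All the phase spaces are identified with $\cD^*$. By \eqref{e:X}, if
$F\circ\rho$ is a first integral of the unconstrained system $(L,Q)$, then $F$
is a first integral of $(L,Q,Z+\cD)$ for every $Z$. The momenta of the
symmetries of $L$ that are sections of $\cD$ are the basic example.

\begin{Theorem}\label{t:drift}
Let $\cD$ be bracket-generating. There is a residual set of vector fields $Z$
for which every differentially algebraic first integral $F$ of
$(L,Q,Z+\cD)$, defined on any open subset of $\cD^*$, satisfies
$\{F\circ\rho,H\}=0$ on the whole domain of $F\circ\rho$.
\end{Theorem}

Let $P$ be the projection onto $\cD$ that is orthogonal for the kinetic energy.

\begin{Corollary}\label{c:drift}
Let $\cD$ be bracket-generating.
\begin{itemize}
\item[i.] If $|P\dot q|$ is not constant along every geodesic of the kinetic
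energy metric, then for a residual set of $Z$ the system $(L,Q,Z+\cD)$ has no
conserved moving energy.
\item[ii.] If $|P\dot q|$ is constant along every geodesic and $L=T$, then
$\frac12|Pv|^2$ is a conserved moving energy for every $Z$.
\end{itemize}
\end{Corollary}

\begin{proof}
The quadratic part of an energy integral $F$ is $\frac12|\mu|^2$. So the cubic
part of $\{F\circ\rho,H\}$ is $\frac14\{|\rho(p)|^2,|p|^2\}$, which vanishes
exactly when $|P\dot q|$ is constant along the geodesics. This proves i. Under
the hypotheses of ii., $\frac12|Pv|^2=\frac12|\mu|^2$ is conserved by
\eqref{e:X}. We may take $Z$ orthogonal to $\cD$, and then this function is
$E_L-\frac12|Z|^2=E_{L,Z/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:drift}.}
Write $X^Z$ for the vector field of $(L,Q,Z+\cD)$. For a fixed state
$(q,\mu)\in\cD^*$, the momentum $p$ at which \eqref{e:X} is evaluated is an
affine function of the vector $Z(q)$, and it takes all values in
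$\rho^{-1}(\mu)$. On this affine space, $\{F\circ\rho,H\}$ is a polynomial of
degree at most two. So, if $X^Z(F)=0$, then for every vector field $W$
\begin{equation}\label{e:G}
  X^{Z+W}(F)=G_1(W)+G_2(W,W)\,.
\end{equation}
Here $G_1$ and $G_2$ are a linear and a quadratic form on $T_qQ$, which depend
continuously on the state, on $Z(q)$ and on $dF$. We have to show that, for
generic $Z$, both vanish.

We follow subsection~\ref{ss:proofkey}, with $S=Q$ and with $Z$ in place of
$V$. The numbers $\sigma$, $N$ and $\nu$ do not depend on $Z$, because $\cD$ is
bracket-generating. There are now two kinds of exceptional pairs $(Z_0,F_0)$,
and we prove Lemma~\ref{l:nowhere} for each.

The first kind consists of the pairs with $G_1\neq0$ at some state where
$v\neq0$. Take a short arc through that state and a vector field $W$ with
$G_1(W)\neq0$ along it. Let $W_j=\chi_jW$, where $\chi_j\ge0$ has compact
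support in $B_j$ and is positive at its centre. Then \eqref{e:W} holds with the
integrand $G_1(W_j)$. So does (c), with $G_1$ computed from any pair
$\eta$-close to $(Z_0,F_0)$. By \eqref{e:G}, the right side of
\eqref{e:cross} becomes
\begin{equation}\label{e:cross2}
  \delta\,G_1(W_j)+\delta^2G_2(W_j,W_j)\,,\qquad\delta=\eps_j-\eps_j'\,,
\end{equation}
with $G_1$ and $G_2$ computed from $(Z_{\eps'},F_{\eps'})$. Since $G_2$ is
uniformly bounded, \eqref{e:lower} holds on a sufficiently small cube, with
$c/2$ in place of $c$. The rest of the proof is unchanged.

The second kind consists of the pairs with $G_1=0$ on all of $\cO$, and
$G_2\neq0$ at some state where $v\neq0$. For these we add the condition $G_1=0$
to the definitions of $\cZ$ and $\cC$. The set $\cC$ is still closed. We choose
$W$ with $G_2(W,W)\neq0$ along the arc, so that \eqref{e:W} and (c) hold with
the integrand $G_2(W_j,W_j)$. The first term of \eqref{e:cross2} now vanishes,
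and in place of \eqref{e:lower} we obtain
$$
  c\,|\eps_j-\eps_j'|^2\le2\sup_C|F_\eps-F_{\eps'}|\,.
$$
This again yields \eqref{e:holder}, and hence a contradiction.

As before, there is therefore a residual set of $Z$ that belong to no
exceptional pair of either kind. For such $Z$, and for any differentially
algebraic first integral, $G_1$ and $G_2$ vanish on a dense subset of its
domain, and hence everywhere. \qed

\section{Examples}\label{s:examples}

\subsection{A convex body on a rotating plane.}
Consider the system of Section~6 of \cite{FGNS}. A heavy body, whose surface has
a Gauss map that is a diffeomorphism, rolls without slipping on a horizontal
plane that turns with constant angular velocity $\kappa$. Here
$Q=\R^2\times\mathrm{SO}(3)$. The distribution $\cD$ is spanned by the fields
$D_\omega$ that rotate the body about its point of contact with constant spatial
angular velocity $\omega\in\R^3$.

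This distribution is bracket-generating. Indeed, let $e_3$ be the vertical unit
vector, and for horizontal $\omega$ let $b_\omega$ be the velocity with which the
point of contact moves along $D_\omega$. A direct computation shows that
$[D_\omega,D_{e_3}]$ equals, modulo $\cD$ and up to sign, the translation
$e_3\times b_\omega$. The hypothesis on the Gauss map says that the vectors
$b_\omega$ span the plane.

Let $G=S^1$ act by rotations about the axis of the plane. Condition \eqref{e:T}
holds because $\cD$ has rank three. It is shown in \cite{FGNS} that the
infinitesimal generator $Y_\kappa$ is a section of $\cM$ and preserves $L$, so that
the moving energy $E_{L,Y_\kappa}$ is conserved. Moreover $\cS=0$ unless the point
of contact lies on the axis, so there are no gauge momenta on an open dense set.

Theorem~\ref{t:main} and Corollary~\ref{c:energy} then give the following, for
every such body and for a generic $S^1$-invariant potential added to the weight.
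Near each regular state, every differentially algebraic first integral is a
function of the moving energy alone. Every first integral on $M$ that is
polynomial in the velocities is a polynomial in the moving energy with constant
coefficients.

\subsection{A conserved moving energy that is not horizontal.}
Section~4.1 of \cite{FGNS} asks for systems that have conserved moving energies
but no conserved horizontal one. Item ii.\ of Corollary~\ref{c:drift} suggests where
to look. On $\R^3\ni(x,y,z)$ take
$$
  L=\tfrac12\big(\dot x^2+\dot y^2+(\dot z-x\dot y)^2\big)\,,\qquad
  \dot z-x\dot y=f(x,y,z)\,.
$$
Then $\cD$ is spanned by $\partial_x$ and $\partial_y+x\partial_z$, and
$Z=f\partial_z$ is orthogonal to it. By \eqref{e:JE}, the equations of motion are
$$
  \ddot x=-f\dot y\,,\qquad \ddot y=f\dot x\,.
$$
So the moving energy $E_{L,Z/2}=\frac12(\dot x^2+\dot y^2)$ is conserved for every
$f$.

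The horizontal moving energies, on the other hand, are the functions
$$
  \tfrac12(\dot x^2+\dot y^2)-\tfrac12f^2-a\dot x-b\dot y\,,
  \qquad a,b\in C^\infty(\R^3)\,.
$$
At the states with $\dot x=\dot y=0$, each of them has time derivative
$-f^2\,\partial f/\partial z$, and the energy has the opposite one. Hence, if $f$
depends on $z$, for instance if $f=2+\sin z$, neither the energy nor any horizontal
moving energy is conserved.

\section{Appendix: Proof of Lemma \ref{l:words}}

Let $\mathcal A$ be the free associative algebra on $x_0,\dots,x_r$, graded by
length. Let $\mathcal I$ be the left ideal generated by $x_0,x_1^k,\dots,x_r^k$, and
$\mathcal J$ the two-sided ideal generated by the iterated commutators of
$\sigma+1$ generators. Both are graded. So it suffices to prove that
$\mathcal V=\mathcal A/(\mathcal I+\mathcal J)$ is finite-dimensional, because it then
vanishes in all large degrees.

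The quotient $\mathcal A/\mathcal J$ is the enveloping algebra $U(\mathfrak n)$ of the
free nilpotent Lie algebra $\mathfrak n$ of step $\sigma$ on $x_0,\dots,x_r$. Thus
$\mathcal V$ is a $U(\mathfrak n)$-module generated by one vector $u$, and $x_i^ku=0$
for all $i$. Call an element of $\mathfrak n$ {\it good} if each vector of
$\mathcal V$ is annihilated by some power of it.

The generators are good. Indeed, $\ad_{x_i}$ is a derivation of $U(\mathfrak n)$ that
is nilpotent on $\mathfrak n$, so each $a\in U(\mathfrak n)$ is annihilated by some
power of it. Hence, for large $\ell$,
$$
  x_i^\ell\,au=\sum_{j=0}^\ell\binom\ell j\,(\ad_{x_i}^ja)\,x_i^{\ell-j}u=0\,.
$$

If $x$ and $y$ are good, then $e^{tx}$ is a well-defined invertible operator on
$\mathcal V$, and $e^{t\,\ad_x}y$ acts as $e^{tx}ye^{-tx}$. So $e^{t\,\ad_x}y$ is good
for all $t$. Differentiating at $t=0$ shows that $[x,y]$ lies in the linear span of
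the good elements. This span is therefore a subalgebra that contains the generators,
and it equals $\mathfrak n$.

Choose a basis $y_1,\dots,y_e$ of $\mathfrak n$ made of good elements. By the
Poincar\'e--Birkhoff--Witt theorem,
$$
  \mathcal V=\R[y_1]\,\R[y_2]\cdots\R[y_e]\,u\,.
$$
Since $y_j$ is good, $\R[y_j]$ takes each finite-dimensional subspace of $\mathcal V$
to a finite-dimensional subspace. Hence $\mathcal V$ is finite-dimensional. \qed

{\small
\begin{thebibliography}{99}

\bibitem{ALD} G. Antonelli and E. Le Donne, {\em Polynomial and horizontally
polynomial functions on Lie groups.} arXiv:2011.13665.

\bibitem{BS} P. Balseiro and N. Sansonetto, {\em First integrals and symmetries of
nonholonomic systems.} arXiv:2101.01216.

\bibitem{BGM} L. Bates, H. Graumann and C. MacDonnell, {\em Examples of gauge
conservation laws in nonholonomic systems.} Rep. Math. Phys. {\bf 37} (1996),
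295--308.

\bibitem{BMB} A.V. Borisov, I.S. Mamaev and I.A. Bizyaev, {\em The Jacobi integral in
nonholonomic mechanics.} Regul. Chaotic Dyn. {\bf 20} (2015), 383--400.

\bibitem{CVGN} M. Costa Villegas and L.C. Garc\'ia-Naranjo, {\em Affine
generalizations of the nonholonomic problem of a convex body rolling without slipping
on the plane.} arXiv:2409.08072.

\bibitem{FGNS} F. Fass\`o, L.C. Garc\'ia-Naranjo and N. Sansonetto, {\em Moving
energies as first integrals of nonholonomic systems with affine constraints.}
Nonlinearity {\bf 31} (2018), 755--782. arXiv:1611.08626.

\bibitem{FGS2008} F. Fass\`o, A. Giacobbe and N. Sansonetto, {\em Gauge conservation
laws and the momentum equation in nonholonomic mechanics.} Rep. Math. Phys. {\bf 62}
(2008), 345--367.

\bibitem{FGS2009} F. Fass\`o, A. Giacobbe and N. Sansonetto, {\em On the number of
weakly Noetherian constants of motion of nonholonomic systems.} J. Geom. Mech.
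{\bf 1} (2009), 389--416.

\bibitem{FGS2012} F. Fass\`o, A. Giacobbe and N. Sansonetto, {\em Linear weakly
Noetherian constants of motion are horizontal gauge momenta.} J. Geom. Mech. {\bf 4}
(2012), 129--136.

\bibitem{FS2016} F. Fass\`o and N. Sansonetto, {\em Conservation of `moving' energy in
nonholonomic systems with affine constraints and integrability of spheres on rotating
surfaces.} J. Nonlinear Sci. {\bf 26} (2016), 519--544.

\bibitem{Jov} B. Jovanovi\'c, {\em Symmetries of line bundles and Noether theorem for
time-dependent nonholonomic systems.} arXiv:1609.01965.

\bibitem{Kac} V.G. Kac, {\em Infinite Dimensional Lie Algebras,} 3rd ed. (Cambridge
University Press, 1990).

\bibitem{Kr} B. Kruglikov, {\em Rational first integrals and relative Killing
tensors.} Preprint (2024).

\bibitem{KM} B. Kruglikov and V.S. Matveev, {\em The geodesic flow of a generic metric
does not admit nontrivial integrals polynomial in momenta.} Nonlinearity {\bf 29}
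(2016), 1755--1768. arXiv:1510.01493.

\bibitem{LMR} E. Le Donne, D. Morbidelli and S. Rigot, {\em Horizontally affine
functions on step-2 Carnot algebras.} arXiv:2004.08129.

\bibitem{Neu} K. Neusser, {\em Universal prolongation of linear partial differential
equations on filtered manifolds.} arXiv:0904.2519.

\bibitem{Rub} L.A. Rubel, {\em A survey of transcendentally transcendental functions.}
Amer. Math. Monthly {\bf 96} (1989), 777--788.

\end{thebibliography}
}
\end{document}
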